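# One can hear the potential of a nanotube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korotyaev and Lobanov studied the Schrödinger operator on a zigzag nanotube graph with the same potential $q\in L^2(0,1)$ on every edge. They proved that all resonances are real and that the eigenvalues determine $q$ within the class of even potentials. We prove that the resonances are real for every chirality and every axial magnetic flux, and we solve the inverse problem without evenness. The spectrum, with its eigenvalues marked, determines every $q$ up to reflection. We find exactly which potentials have the same spectrum as a bare set, and we characterize the spectra that occur. The uniqueness theorem extends to a class of periodic graphs in any dimension.

## 1. Setting and results

### The operator

The oriented honeycomb lattice has vertices $\circ_v,\bullet_v$ ($v\in\mathbb Z^2$) and unit edges
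$$\bullet_v\to\circ_v,\qquad \circ_v\to\bullet_{v+(1,0)},\qquad \circ_v\to\bullet_{v+(0,1)}.$$
A *tube* $T=(p,\alpha)$ consists of a chiral vector $p\in\mathbb Z^2\setminus\{0\}$ and a flux $\alpha\in\mathbb R$. For real $q\in L^2(0,1)$, the operator $H=H_{T,q}$ acts as $-u''+qu$ on each edge, with continuity and Kirchhoff conditions at the vertices. Its functions satisfy $u(\cdot+p)=e^{i\alpha}u$ and are square integrable modulo $p$. The operator of [KL] is the case $p=(0,N)$, $N$ odd, $\alpha=0$.

A tube is *zigzag* if $\pm p\in\{(N,0),(0,N),(N,-N)\}$ with $N\ge1$. We call it *singular* if, in addition, $e^{i\alpha}=(-1)^N$. Throughout we exclude the singular tubes with $N=1$, which have no continuous spectrum. Put
$$X=\{w\in\mathbb T^2: w_1^{p_1}w_2^{p_2}=e^{i\alpha}\},\qquad a=\min_X|1+w_1+w_2|^2,\qquad b=\max_X|1+w_1+w_2|^2 .$$
Then $b=9$ iff $e^{i\alpha}=1$, and $a=0$ iff $e^{i\alpha}=e^{\pm2\pi i(p_1-p_2)/3}$.

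Let $\vartheta,\vartheta'$ and $\varphi,\varphi'$ be the values and derivatives at $t=1$ of the solutions of $-u''+qu=\lambda u$ with initial data $(1,0)$ and $(0,1)$. They are entire in $\lambda$, and a dot denotes $d/d\lambda$. Set
$$\Delta=\frac{\varphi'+\vartheta}2,\qquad \Delta_-=\frac{\varphi'-\vartheta}2,\qquad F=F_q=9\Delta^2-\Delta_-^2=(2\vartheta+\varphi')(\vartheta+2\varphi').$$
In the notation of [KL], $F=4\Delta_0+5$.

The zeros of $\varphi$ are the Dirichlet eigenvalues $\mu_1<\mu_2<\dots$, which form the set $\sigma_D$. The zeros of $\vartheta'$ are the Neumann eigenvalues $\nu_0<\nu_1<\dots$, and the zeros of $\Delta$ are $\eta_1<\eta_2<\dots$. Let $\gamma_n$ be the $n$th gap, possibly empty, of the Hill operator with potential $q$. Write $q_0=\int_0^1q$ and $q^*(t)=q(1-t)$, and call $q$ *even* if $q=q^*$. The norming constants $h_n$ are defined by $\varphi'(\mu_n)=(-1)^ne^{h_n}$.

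### Previous results

- Korotyaev and Lobanov [KL] describe the bands, eigenvalues and finite-gap potentials of zigzag tubes, and prove that all resonances are real. In [KL2] they treat all $N$ and an axial magnetic field.
- Kuchment and Post [KP] describe the spectrum for all chiralities, for even $q$ and zero flux.
- Badanin, Brüning, Korotyaev and Lobanov [BBKL, BBK] treat armchair tubes with arbitrary $q$ and a different orientation of the edges. They find non-real resonances. Accordingly, [KL] calls the reality of resonances a peculiarity of the zigzag symmetry.
- The inverse theorem [KL, Corollary 1.6] is the Pöschel–Trubowitz theorem on one edge. The eigenvalues $\mu_n$ parametrize the even potentials. For general $q$ it also needs the sequence $(h_n)$, which is read from eigenfunctions.

The later inverse results that I know use other data or other operators. For example, [AIKM] recovers local perturbations from scattering data, and [S] studies Floquet isospectrality of discrete operators. I know of no result that recovers a non-even $q$ from the spectrum of a tube.

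### New results

A *resonance* is a point $\lambda\in\mathbb C$ at which the equation (5) below for the Floquet multipliers has a multiple root. All branch points of the multipliers and of the Lyapunov functions are resonances.

**Theorem 1 (all chiralities and fluxes).** For every $T$ and $q$ the following hold.

1. There is no singular continuous spectrum, and $\sigma_{ac}(H)=F^{-1}([a,b])$, where $a\le1\le b$ and $a<b$. The set $\sigma_{pp}(H)$ of eigenvalues is $\sigma_D\cup F^{-1}(1)$ if $T$ is singular, and $\sigma_D$ otherwise.
2. All resonances are real and lie in $\sigma_{ac}(H)$.
3. The set $\sigma_{ac}(H)$ consists of bands separated by gaps $G_1,G_2,\dots$. We have $G_{2n}=\emptyset$ iff $b=9$ and $\gamma_n=\emptyset$. We have $G_{2n-1}=\emptyset$ iff $a=0$ and $\Delta_-(\eta_n)=0$.
4. If $q$ is not even, then $\{j:G_j=\emptyset\}$ has upper density at most $1/2$, and this bound is sharp. There are only finitely many open gaps iff $e^{i\alpha}=1$, $3\mid p_1-p_2$, and $q$ is an even finite-gap Hill potential.

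For $K\subset\mathbb N$, let $q^K$ be the potential with the same $\vartheta$ and $\varphi'$ as $q$, but with $\mu_n$ and $\nu_n$ exchanged for $n\in K$. Its existence and uniqueness are proved in Section 4. Put
$$J(q)=\{n\ge1:|\mu_n-\nu_n|=|\gamma_n|>0\}.$$
Tildes will mark the objects attached to a second tube and potential. The main result is the following.

**Theorem 2 (isospectrality).** The sets $\sigma(H_{T,q})$ and $\sigma(H_{\tilde T,\tilde q})$ coincide if and only if $(a,b)=(\tilde a,\tilde b)$ and
$$\tilde q\in\{q^K,(q^K)^*\},$$
where $K\subset J(q)$ if $b=9$, and $K=\emptyset$ if $b<9$. In particular:

1. The pair $(\sigma(H),\sigma_{pp}(H))$ determines every $q$ up to reflection, even if the tube is unknown.
2. The set $\sigma(H)$ alone determines $q$ up to reflection if $e^{i\alpha}\ne1$.
3. If $e^{i\alpha}=1$, the set $\sigma(H)$ alone does so for all $q$ in a dense $G_\delta$ subset of $L^2(0,1)$.

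Thus the norming constants in [KL] are redundant, apart from one overall sign. For the Hill operator, by contrast, the spectrum and $\sigma_D$ leave the sign of each $h_n$ free.

For a real sequence $x$ with $x_n=\pi^2(n-\frac12)^2+O(1)$, respectively $x_n=\pi^2n^2+O(1)$, put
$$C_x(\lambda)=\prod_{n\ge1}\frac{x_n-\lambda}{\pi^2(n-\frac12)^2},\qquad S_x(\lambda)=\prod_{n\ge1}\frac{x_n-\lambda}{\pi^2n^2}.$$
Let $\mathcal F$ be the class of functions $F$ for which there are real numbers
$$\lambda_0^+<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\lambda_2^+<\dots,\qquad \big(\lambda_j^\pm-(\pi j/2)^2-c\big)_j\in\ell^2\ \text{ for some }c\in\mathbb R,$$
such that $F=9\,C_{(\lambda^-_{2n-1})}C_{(\lambda^+_{2n-1})}$ and the zeros of $F-9$, with multiplicity, are $\lambda_0^+$ and the $\lambda_{2n}^\pm$. Write $I_j=[\lambda_j^-,\lambda_j^+]$. A *selection* for $F$ is a triple of sequences $(\xi,\zeta,m)$ such that, for all $n\ge1$,
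$$\{\xi_n,\zeta_n\}=\{\lambda_{2n-1}^-,\lambda_{2n-1}^+\},\qquad m_n\in I_{2n},\qquad F(m_n)=9+18\big(C_\xi(m_n)-C_\zeta(m_n)\big)^2. \tag{1}$$

**Theorem 3 (characterization).** Fix $T$. A set $E$ is the absolutely continuous spectrum of some $H_{T,q}$ iff $E=F^{-1}([a,b])$ for some $F\in\mathcal F$ that admits a selection. In that case
$$q\mapsto(\text{zeros of }2\vartheta+\varphi',\ \text{zeros of }\vartheta+2\varphi',\ \sigma_D)$$
is a bijection from $\{q:\sigma_{ac}(H_{T,q})=E\}$ onto the selections for $F$. This set of potentials is totally disconnected.

So a tube has no isospectral deformations, whereas the isospectral sets of the Hill operator are tori [MT].

Finally, let $\Gamma$ be any connected bipartite oriented graph with unit edges on which $\mathbb Z^d$, $d\ge1$, acts freely with finite quotient, preserving the orientation. Define $H_{\Gamma,q}$ as above, without flux. An edge $e$ runs from $e^-$ to $e^+$. For a real function $\beta$ on the edges put
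$$\operatorname{div}\beta(v)=\sum_{e^-=v}\beta_e-\sum_{e^+=v}\beta_e .$$
Let $\kappa=\operatorname{div}1$ be the out-degree minus the in-degree.

**Theorem 4 (general periodic graphs).** Assume that

- (A1) $\kappa\not\equiv0$;
- (A2) some automorphism of the underlying graph reverses the orientation of every edge;
- (A3) $\kappa=\operatorname{div}\beta$ for some $\beta$ with $\sup|\beta|\le1/\sqrt2$.

Then $\sigma(H_{\Gamma,q})$ and $\sigma_D$ determine $q$ up to reflection. This applies to the honeycomb sheet and to the armchair operator of [BBKL].

## 2. Preliminaries

Write $\lambda=z^2$ with $\operatorname{Re}z\ge0$, and $\rho=e^{|\operatorname{Im}z|}$. We use three classical facts [PT, MW, MO].

**(F1)** As $|\lambda|\to\infty$, with the upper sign for $\vartheta$,
$$\vartheta,\ \varphi'=\cos z+\frac{q_0\sin z}{2z}\pm\frac1{2z}\int_0^1q(t)\sin z(1-2t)\,dt+O(\rho|z|^{-2}),$$
$$\varphi=\frac{\sin z}z+O(\rho|z|^{-2}),\qquad \vartheta'=-z\sin z+\frac{q_0}2\cos z+o(\rho).$$
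The integral is $o(\rho)$.

**(F2)** Write $\gamma_n=(l_n^-,l_n^+)$, $\bar\gamma_n=[l_n^-,l_n^+]$ and $\bar\gamma_0=(-\infty,l_0^+]$. The $\bar\gamma_n$ are the components of $\{\lambda\in\mathbb R:|\Delta|\ge1\}$, and $(-1)^n\Delta\ge1$ on $\bar\gamma_n$. We have $\mu_n,\nu_n\in\bar\gamma_n$ and $l_{n-1}^+<\eta_n<l_n^-$. Moreover, $\dot\Delta(l_n^\pm)=0$ iff $\gamma_n=\emptyset$, and $(l_n^\pm-\pi^2n^2-q_0)\in\ell^2$.

**(F3)** The map $q\mapsto\big(q_0,(\mu_n-\pi^2n^2-q_0),(nh_n)\big)$ is a homeomorphism of $L^2(0,1)$ onto the open subset of $\mathbb R\times\ell^2\times\ell^2$ on which $\mu_1<\mu_2<\dots$.

Reflection preserves $\varphi$ and $\vartheta'$, and exchanges $\vartheta$ with $\varphi'$. By (F3), $\varphi$ and $\varphi'$ determine $q$. Hence $q$ is even iff $\Delta_-\equiv0$. The Wronskian identity $\vartheta\varphi'-\varphi\vartheta'=1$ gives
$$\Delta^2-\Delta_-^2-1=\varphi\vartheta',\qquad F=1+8\Delta^2+\varphi\vartheta'=9+8\Delta_-^2+9\varphi\vartheta'. \tag{2}$$

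Let $\Omega=\{\lambda:\operatorname{dist}(z,\frac\pi2\mathbb Z)\ge\frac\pi4\}$. It contains the circles $\mathcal C_N=\{|z|=\pi(N+\frac14)\}$, the curves $|z-\pi n|=\frac\pi4$, and the far negative axis. On $\Omega$, both $|\sin z|$ and $|\cos z|$ are comparable to $\rho$.

**Lemma 5.**

(a) As $\lambda\to\infty$ in $\Omega$, $C_x=(1+o(1))\cos z$ and $S_x=(1+o(1))z^{-1}\sin z$.

(b) If $x_n-\pi^2(n-\frac12)^2\to c$, then $C_x(-y^2)=\big(1+\frac c{2y}+o(\frac1y)\big)\cosh y$ as $y\to+\infty$.

(c) Let $V$ be entire, with $V=O(\rho)$ on the circles $\mathcal C_N$ and $V(-y^2)=o(e^y/y)$. If $V$ vanishes at distinct real points $x_n=\pi^2n^2+O(1)$, $n\ge1$, then $V\equiv0$.

*Proof.* Let $z_n=\pi(n-\frac12)$ or $z_n=\pi n$, as appropriate. The quotient of the product by $\cos z$, respectively $z^{-1}\sin z$, is
$$\prod_n\Big(1+\frac{x_n-z_n^2}{z_n^2-z^2}\Big).$$
On $\Omega$ we have $\sum|z_n-z|^{-2}=O(1)$ and $\sum|z_n+z|^{-2}=O(1/|z|)$. The Cauchy–Schwarz inequality gives (a).

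For (b), take logarithms and use $\sum(z_n^2+y^2)^{-1}=\tanh y/(2y)$.

In (c), $V/S_x$ is entire and is $O(|\lambda|^{1/2})$ on $\mathcal C_N$, so it is constant. It tends to $0$ along the negative axis. ∎

In particular $\varphi=S_\mu$, because $\varphi/S_\mu$ is entire and tends to $1$ on $\mathcal C_N$.

The next lemma is essentially contained in [KL, Section 3]. We prove it in the form that we need.

**Lemma 6.** The function $F=F_q$ belongs to $\mathcal F$, with $c=q_0$. The preimage $F^{-1}([0,9])$ in $\mathbb C$ is the union of the real intervals $[\lambda_{j-1}^+,\lambda_j^-]$, and $F$ maps each of them bijectively onto $[0,9]$. Moreover,
$$\eta_n\in I_{2n-1},\qquad \mu_n,\nu_n\in I_{2n}\subset\bar\gamma_n .$$
Finally, $2\vartheta+\varphi'=3C_\xi$ and $\vartheta+2\varphi'=3C_\zeta$, where $\{\xi_n,\zeta_n\}=\{\lambda_{2n-1}^-,\lambda_{2n-1}^+\}$.

*Proof.* Put $\mu_0=-\infty$. We have $F(\eta_n)\le0$, and $F(\mu_n)\ge9$ by (2). By (F1), $F=9\cos^2z+O(\rho^2/|z|)$, so $F\to+\infty$ at $-\infty$.

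Fix $r\in(0,9)$. For large $N$, Rouché's theorem shows that $F-r$ has exactly $2N$ zeros in $|z|<\pi N$. The signs of $F-r$ at
$$\mu_0<\eta_1<\mu_1<\dots<\mu_{N-1}<\eta_N<\pi^2N^2$$
alternate, which accounts for all of them. So all zeros of $F-r$ are real and simple, with exactly one in each interval $(\mu_{n-1},\eta_n)$ and $(\eta_n,\mu_n)$.

Each of these zeros depends continuously and injectively on $r$. The $j$th therefore sweeps out an interval $(\lambda_{j-1}^+,\lambda_j^-)$. By the open mapping theorem, $F^{-1}([0,9])$ is the union of their closures.

Exactly $k$ arcs of $F^{-1}((0,9))$ end at a zero of order $k$ of $F(F-9)$. Hence the $\lambda_j^\pm$ list these zeros with multiplicity. By continuity, $F\le0$ on $I_{2n-1}\ni\eta_n$ and $F\ge9$ on $I_{2n}\ni\mu_n$. The latter gives $\Delta^2\ge1$ on $I_{2n}$, so $I_{2n}\subset\bar\gamma_n$. Since $F(\nu_n)\ge9$ and $\eta_n<\nu_n<\eta_{n+1}$, also $\nu_n\in I_{2n}$.

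Both factors $2\vartheta+\varphi'$ and $\vartheta+2\varphi'$ have sign $(-1)^n$ at $\mu_n$. Each therefore has exactly one of the two zeros of $F$ in $(\mu_{n-1},\mu_n)$. Call these zeros $\xi_n$ and $\zeta_n$. At either of them, (F1) gives $z=\pi(n-\frac12)+O(1/n)$. Substituting this back into (F1) gives
$$\xi_n,\ \zeta_n=\pi^2(n-\tfrac12)^2+q_0\pm\frac13\int_0^1q(t)\cos(2n-1)\pi t\,dt+O(1/n).$$
This is the required asymptotic formula for odd $j$. For even $j$ it follows from (F2).

The entire function $(2\vartheta+\varphi')/(3C_\xi)$ tends to $1$ on $\mathcal C_N$, so it equals $1$. The other factor is treated in the same way. ∎

## 3. Proof of Theorem 1

**The fibres.** As in [KP], we restrict the Bloch decomposition of the sheet to $X$. Thus $H$ is the direct integral of the operators $H(w)$, $w\in X$, acting on functions with $u(\cdot+v)=w_1^{v_1}w_2^{v_2}u$.

For $\lambda\notin\sigma_D$, a solution on an edge is determined by its end values, and
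$$\varphi\,u'(0)=u(1)-\vartheta\,u(0),\qquad -\varphi\,u'(1)=u(0)-\varphi'\,u(1). \tag{3}$$
The Kirchhoff conditions become
$$(1+w_1+w_2)u_\bullet=(2\vartheta+\varphi')u_\circ,\qquad(1+w_1^{-1}+w_2^{-1})u_\circ=(\vartheta+2\varphi')u_\bullet .$$
They have a nonzero solution iff $F(\lambda)=f(w)$, where
$$f(w)=(1+w_1+w_2)(1+w_1^{-1}+w_2^{-1})=1+(1+w_1)(1+w_2^{-1})(1+w_2/w_1). \tag{4}$$

For $\lambda\in\sigma_D$, place multiples of the Dirichlet eigenfunction on the three edges of a cell. The Kirchhoff conditions are two linear equations in three unknowns, so $\lambda$ is an eigenvalue of every $H(w)$. Therefore
$$\sigma(H(w))=\sigma_D\cup F^{-1}(f(w)).$$

Write $p=N(r,s)$ with $r,s$ coprime and $N\ge1$. The set $X$ consists of $N$ circles
$$w=(\omega_k\tau^s,\omega_k'\tau^{-r}),\qquad |\tau|=1,$$
with unimodular constants $\omega_k,\omega_k'$. Here $k$ labels the rotational sectors. Up to a constant factor, $\tau$ is the multiplier of the translation by any $v$ with $sv_1-rv_2=1$. Let $f_k(\tau)$ be the Laurent polynomial obtained by this substitution in $f$. If $f_k$ is not constant, the Floquet multipliers in sector $k$ are the roots $\tau\in\mathbb C\setminus\{0\}$ of
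$$f_k(\tau)=F(\lambda). \tag{5}$$
For $p=(0,N)$ and $\alpha=0$, a multiple root occurs iff $F=(1\pm2\cos\frac{\pi k}N)^2$. This is the resonance equation of [KL].

**Parts 1 and 2.** By (4), $f_k-1$ is a product of three factors $1+\omega\tau^j$, with $|\omega|=1$ and $j=s,\ r,\ -r-s$. One of the factors vanishes identically in some sector iff $T$ is singular. In that case this happens in exactly one sector, where $f_k\equiv1$.

In every other sector, $f_k-1$ has highest power $\tau^M$ and lowest power $\tau^{-M}$, where
$$2M=|r|+|s|+|r+s|\ge2 .$$
All its $2M$ zeros lie on the unit circle. By Rolle's theorem, the derivative of the real periodic function $f_k(e^{it})$ has at least $2M$ zeros per period, counted with multiplicity. But $\tau\,df_k/d\tau$ has exactly $2M$ zeros in $\mathbb C\setminus\{0\}$. So all critical points of $f_k$ lie on the unit circle, and all critical values lie in $[a,b]\subset[0,9]$. Every resonance therefore lies in $F^{-1}([a,b])$, which is real by Lemma 6.

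Each $f_k$ takes the value $1$ on the circle, and at least one $f_k$ is not constant. Hence $f(X)=[a,b]\ni1$ and $a<b$.

On each circle, $H(w)$ is an analytic family with compact resolvent. By standard Floquet theory [RS, Section XIII.16; KP], constant eigenvalue branches give eigenvalues of $H$, and the other branches give absolutely continuous spectrum. The formula for $\sigma(H(w))$ now proves part 1 and completes part 2.

**Part 3.** By Lemma 6, each $[\lambda_{j-1}^+,\lambda_j^-]$ contains exactly one band of $F^{-1}([a,b])$. Let $G_j$ be the open interval between bands $j$ and $j+1$.

The gap $G_{2n}$ is empty iff $b=9$ and $I_{2n}$ is a point. If $\gamma_n=\emptyset$, then $I_{2n}\subset\bar\gamma_n$ is a point. Conversely, if $I_{2n}$ is a point, then $F-9$ has a double zero at $\mu_n$. By (2), $\Delta_-=0$ and $\Delta^2=1$ there. Then $0=\dot F=18\Delta\dot\Delta$ at $\mu_n$, so $\gamma_n=\emptyset$.

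Similarly, $G_{2n-1}=\emptyset$ iff $a=0$ and $\eta_n$ is a double zero of $F=9\Delta^2-\Delta_-^2$. The last condition means $\Delta_-(\eta_n)=0$.

**Part 4.** By the proof of part 3, each empty gap $G_j$ gives a zero of $\Delta_-(z^2)$ at a real point $z=\pi j/2+o(1)$. This function of $z$ has exponential type at most $1$ and is bounded on $\mathbb R$. If $q$ is not even, it is not identically zero. By the Cartwright–Levinson theorem [L, Lecture 17], such a function has at most $R/\pi+o(R)$ zeros in $[0,R]$. This gives the bound $1/2$.

The bound is attained, for $\alpha=0$, by any non-even translate of a finite-gap Hill potential. The last assertion of the theorem follows from the bound and part 3. ∎

## 4. Proof of Theorem 3

For Hill's equation, the fact that the bands determine the discriminant goes back to Hochstadt [H]. We need the following version.

**Lemma 7.** If $\sigma_{ac}(H_{T,q})=\sigma_{ac}(H_{\tilde T,\tilde q})$, then $F=\tilde F$ and $(a,b)=(\tilde a,\tilde b)$.

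*Proof.* Call the common set $E$, and put $D=(2F-a-b)/(b-a)$. By Lemma 6, $E$ is the full preimage $D^{-1}([-1,1])$ in $\mathbb C$. So $\Psi=D+\sqrt{D^2-1}$, with the branch $|\Psi|>1$, is holomorphic on the connected set $\mathbb C\setminus E$.

The function $U=\log|\Psi|$ extends continuously by $0$ to $E$. By (F1),
$$U=\log^+|D|+O(1)=2|\operatorname{Im}z|+O(1)\quad\text{on }\mathbb C .$$
Hence $|U-\tilde U|$ is bounded and continuous, is subharmonic off $E$, and vanishes on $E$. It is thus a bounded subharmonic function on $\mathbb C$. It must be constant, and so it is zero.

Therefore $\Psi/\tilde\Psi$ is a unimodular constant. Both functions are positive on the far negative axis, so $\Psi=\tilde\Psi$ and $D=\tilde D$.

As $\lambda\to+\infty$, the upper and lower limits of $D$ are $(18-a-b)/(b-a)$ and $-(a+b)/(b-a)$. They determine $a$ and $b$, and hence $F$. ∎

By Theorem 1 and Lemmas 6 and 7, it remains to fix $F\in\mathcal F$ and describe the set $\{q:F_q=F\}$.

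**Potentials give selections, injectively.** If $F_q=F$, Lemma 6 gives
$$\vartheta=2C_\xi-C_\zeta,\qquad\varphi'=2C_\zeta-C_\xi,\qquad 8\Delta_-^2=18(C_\xi-C_\zeta)^2 .$$
By (2), $(\xi,\zeta,\mu)$ is a selection. It determines $\varphi=S_\mu$ and $\varphi'$, and hence $q$.

**Every selection occurs.** Given $(\xi,\zeta,m)$, put $A=C_\xi$, $B=C_\zeta$, $u=2A-B$ and $v=2B-A$. Then $F=9AB$ and
$$9(uv-1)=F-9-18(A-B)^2 .$$
So $uv=1$ at $m_n$. Both $A$ and $B$ have exactly $n$ zeros to the left of $m_n$, so $u+v=A+B$ has sign $(-1)^n$ there. Consequently there are real numbers $h_n$ with
$$v(m_n)=(-1)^ne^{h_n},\qquad u(m_n)=(-1)^ne^{-h_n},\qquad F(m_n)-9=8\sinh^2h_n .$$

By Lemma 5(a) and the maximum principle, $F(z^2)$ is bounded on the discs $|z-\pi n|\le\pi/4$, uniformly in $n$. Its second derivative in $z$ is therefore uniformly bounded on the discs $|z-\pi n|\le\pi/8$. Now $F-9$ vanishes at both ends of $I_{2n}$, and the length of $I_{2n}$ in the variable $z$ is $O(|I_{2n}|/n)$. Hence
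$$8h_n^2\le F(m_n)-9=O(|I_{2n}|^2/n^2),$$
and so $(nh_n)\in\ell^2$.

The sequence $m_n$ is increasing, and $(m_n-\pi^2n^2-c)\in\ell^2$. By (F3), there is a potential $q$ with mean $c$, Dirichlet eigenvalues $m_n$ and norming constants $h_n$.

The functions $\vartheta-u$ and $\varphi'-v$ vanish at every $m_n$. By (F1) and Lemma 5(a,b), they satisfy the growth conditions of Lemma 5(c). So $\vartheta=u$ and $\varphi'=v$. Thus $F_q=F$, and $q$ gives the prescribed selection.

**Total disconnectedness.** Once $\xi$ and $\zeta$ come from a potential $q$, the equation in (1) reads $(\varphi\vartheta')(m_n)=0$. Its solutions in $I_{2n}$ are exactly $\mu_n$ and $\nu_n$.

The simple zeros $\xi_n$ and $\mu_n$ depend continuously on $q$. On a connected subset of $\{q:F_q=F\}$, each $\xi_n$ takes at most two values, so it is constant. Then each $\mu_n$ takes at most two values, so it is constant too. The subset is therefore a single point. ∎

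The last step also shows that replacing $\mu_n$ by $\nu_n$ for $n\in K$ gives another selection. Its potential is $q^K$, which therefore exists and is unique.

## 5. Proof of Theorem 2

The idea is that (2) determines $\Delta$ at each $\mu_n$ from $F$, and these values determine $\Delta$ everywhere. Then $\Delta_-^2=9\Delta^2-F$ is known, and it has at most two entire square roots.

**Necessity.** Suppose that the two spectra coincide. By Theorem 1, $\sigma_{ac}$ is the set of non-isolated points of the spectrum. Lemma 7 gives $F=\tilde F$ and $(a,b)=(\tilde a,\tilde b)$. By Lemma 6, $q_0=\tilde q_0$, and both $\mu_n$ and $\tilde\mu_n$ lie in $I_{2n}$. Moreover,
$$(-1)^n\Delta\ge1\quad\text{and}\quad(-1)^n\tilde\Delta\ge1\quad\text{on }I_{2n}. \tag{6}$$

If $F(\mu_n)>b$, then $\mu_n$ is an isolated point of the spectrum. It then belongs to $\tilde\sigma_D\cap I_{2n}=\{\tilde\mu_n\}$. The same holds with the two potentials exchanged. Since $F\ge9\ge b$ on $I_{2n}$, we obtain
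$$\mu_n\ne\tilde\mu_n\quad\Longrightarrow\quad F(\mu_n)=F(\tilde\mu_n)=b=9. \tag{7}$$

We claim that $V=\Delta-\tilde\Delta$ has a zero in every $I_{2n}$.

- If $\mu_n=\tilde\mu_n$, then $8\Delta^2=F-1=8\tilde\Delta^2$ at this point, by (2). By (6), $V(\mu_n)=0$.
- If $\mu_n\ne\tilde\mu_n$, then (2), (6) and (7) give $(-1)^n\Delta(\mu_n)=1=(-1)^n\tilde\Delta(\tilde\mu_n)$. By (6),
$$(-1)^nV(\mu_n)\le0\le(-1)^nV(\tilde\mu_n),$$
so $V$ vanishes somewhere between $\mu_n$ and $\tilde\mu_n$, ends included.

Since $q_0=\tilde q_0$, (F1) gives $V=O(\rho|z|^{-2})$. Lemma 5(c) yields $\Delta=\tilde\Delta$. Hence $\tilde\Delta_-^2=\Delta_-^2$, and so $\tilde\Delta_-\equiv\Delta_-$ or $\tilde\Delta_-\equiv-\Delta_-$.

After replacing $\tilde q$ by $\tilde q^*$ if necessary, we have $\tilde\vartheta=\vartheta$ and $\tilde\varphi'=\varphi'$. By (2), $\{\tilde\mu_n,\tilde\nu_n\}=\{\mu_n,\nu_n\}$. Thus $\tilde q=q^K$ with $K=\{n:\tilde\mu_n\ne\mu_n\}$.

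If $n\in K$, then (7) gives $b=9$, and (2) gives $\Delta^2=1$ at the distinct points $\mu_n,\nu_n\in\bar\gamma_n$. These points are the two ends of $\gamma_n$, so $n\in J(q)$.

**Sufficiency.** The potentials $q$, $q^K$ and $(q^K)^*$ have the same $F$, and reflection preserves $\sigma_D$. If $b=9$ and $n\in J(q)$, then $F(\mu_n)=F(\nu_n)=9$ by (2). Both points lie in $\sigma_{ac}$, so exchanging them does not change the set $\sigma(H)$.

**The three consequences.** By Theorem 1, $\sigma_D=\sigma_{pp}\cap\{F\ge9\}$. So equality of the point spectra forces $K=\emptyset$, which proves part 1. Part 2 is the case $b<9$.

If $n\in J(q)$, then $\cosh h_n=|\Delta(\mu_n)|=1$. So $J(q)=\emptyset$ whenever all $h_n\ne0$. By (F3), this condition defines a dense $G_\delta$ set, which proves part 3. ∎

## 6. Proof of Theorem 4

In general the spectrum is no longer described by a single entire function $F$. We use only the spectral edges next to the points $\mu_n$, together with a sign argument for residues. Write $\sigma=\sigma(H_{\Gamma,q})$.

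### Step 1. A discrete operator

For real $y$, define a bounded self-adjoint operator on the $\ell^2$ space of the vertices, weighted by the degree:
$$(L_yu)(v)=\frac1{\deg v}\Big(\sum_{v'\sim v}u(v')+y\,\kappa(v)u(v)\Big).$$
Neighbours are counted with multiplicity. By (A2), $L_y$ is unitarily equivalent to $L_{-y}$. Changing the sign of $u$ on one class of the bipartition shows that $-L_y$ is also equivalent to $L_{-y}$. So $\sigma(L_y)$ is symmetric about $0$ and even in $y$.

By (3), the Kirchhoff conditions read $L_{\Delta_-(\lambda)}u=\Delta(\lambda)u$. Applying this in each Floquet fibre gives, for real $\lambda\notin\sigma_D$,
$$\lambda\in\sigma\iff|\Delta(\lambda)|\in\sigma(L_{\Delta_-(\lambda)}). \tag{8}$$

Put $g(y)=\max\sigma(L_y)$ and $W(y)=1+y^2-g(y)^2$.

**Lemma 8.** We have $1\le g(y)\le\sqrt{1+y^2/2}$. The even functions $g$ and $W$ are strictly increasing on $[0,\infty)$. There is $\delta>0$ such that $[1-\delta,g(y)]\subset\sigma(L_y)$ whenever $|y|\le\delta$.

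*Proof.* For a real unit vector $u$ we have $\langle L_yu,u\rangle=s+yt$, where by (A3)
$$s=\sum_e2u(e^-)u(e^+),\qquad t=\sum_v\kappa(v)u(v)^2=\sum_e\beta_e\big(u(e^-)^2-u(e^+)^2\big).$$
The contribution of an edge $e$ to the vector $(s,\sqrt2\,t)$ has length at most $u(e^-)^2+u(e^+)^2$. These numbers sum to $1$, so $s^2+2t^2\le1$.

Thus $g(y)$ is the maximum of $s+yt$ over a fixed compact subset of this ellipse. In particular, $g$ is convex and $g(y)\le\sqrt{1+y^2/2}$.

In the fibre of periodic functions, the constant function has Rayleigh quotient $1$, because $\kappa$ sums to zero over a cell. For $y\ne0$ it is not an eigenvector, by (A1). Hence $g(0)=1<g(y)$ for $y\neq0$. By convexity, $g$ is strictly increasing on $[0,\infty)$.

Let $y>0$ be a point of differentiability of $g$, and let $(s,t)$ be a maximizer. Then $t=g'(y)>0$ and
$$(g-ty)^2+2t^2\le1<g^2 .$$
This gives $t<2gy/(y^2+2)$, and therefore
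$$gg'<\frac{2g^2y}{y^2+2}\le y .$$
So the locally Lipschitz function $W$ has positive derivative almost everywhere on $(0,\infty)$.

Finally, the largest eigenvalue of the Floquet fibre of $L_y$ is continuous in the quasimomentum. Its range is an interval with right end $g(y)$. For $y=0$ it is not constant. Otherwise $1$ would be an eigenvalue of $L_0$, whereas
$$\langle(1-L_0)u,u\rangle=\sum_e|u(e^-)-u(e^+)|^2>0\qquad\text{for }0\ne u\in\ell^2 .$$
So for $y=0$ it takes some value $1-2\delta<1$. Passing from $L_0$ to $L_y$ moves the fibre eigenvalues by at most $|y|$, which proves the last assertion. ∎

### Step 2. The edges next to $\mu_n$

The data determine the points
$$x_0^+=\min\sigma,\qquad x_n^-=\sup\big(\sigma\cap(-\infty,\mu_n)\big),\qquad x_n^+=\inf\big(\sigma\cap(\mu_n,\infty)\big)\quad(n\ge1).$$

**Lemma 9.** Each point $x=x_n^\pm$ lies in $\bar\gamma_n$ and satisfies $(-1)^n\Delta(x)=g(\Delta_-(x))$. If $x_n^-=x_n^+$, then $\gamma_n=\emptyset$.

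*Proof.* Put $\psi=(-1)^n\Delta-g(\Delta_-)$. By (8), a real $\lambda\notin\sigma_D$ lies outside $\sigma$ if $\psi(\lambda)>0$, and lies in $\sigma$ if $\psi(\lambda)=0$. Also, $\psi>0$ implies $(-1)^n\Delta>1$.

Let $n=0$. On the far negative axis $\Delta>0$ and $\varphi\vartheta'>0$, so $\psi>0$ by (2) and Lemma 8. Since $\psi(l_0^+)\le0$, the first zero of $\psi$ lies in $\bar\gamma_0$, and it equals $x_0^+$.

Let $n\ge1$ and $y=\Delta_-(\mu_n)$. By (2), $\psi(\mu_n)=\sqrt{1+y^2}-g(y)\ge0$, with equality only if $y=0$. There are two cases.

- Suppose $\psi>0$ on some interval $(\mu_n,\mu_n+\varepsilon)$. Then the first zero of $\psi$ to the right of $\mu_n$ lies in $\bar\gamma_n$ and equals $x_n^+$.
- Otherwise $\psi\le0$ along a sequence decreasing to $\mu_n$. Then $\psi(\mu_n)=0$ and $y=0$. Along the sequence, $\Delta_-\to0$ and $(-1)^n\Delta\to1$. By (8) and the last assertion of Lemma 8, the sequence eventually lies in $\sigma$. So $x_n^+=\mu_n$.

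The point $x_n^-$ is treated in the same way.

If $x_n^-=x_n^+$, the second case occurs on both sides. Then $g(\Delta_-)=1+O((\lambda-\mu_n)^2)$, so
$$\psi=(-1)^n\dot\Delta(\mu_n)(\lambda-\mu_n)+O((\lambda-\mu_n)^2).$$
Since $\psi\le0$ at points approaching $\mu_n$ from both sides, $\dot\Delta(\mu_n)=0$. As $\Delta(\mu_n)^2=1$, (F2) gives $\gamma_n=\emptyset$. ∎

### Step 3. Residues of one sign

Let $q$ and $\tilde q$ have the same $\mu_n$ and the same $x_n^\pm$. Then $\varphi=\tilde\varphi$ and $q_0=\tilde q_0$. By (F1),
$$V:=\Delta-\tilde\Delta=O(\rho|z|^{-2}),\qquad Y:=\vartheta'-\tilde\vartheta'=o(\rho).$$
At $x=x_n^\pm$ put $y=|\Delta_-(x)|$ and $\tilde y=|\tilde\Delta_-(x)|$. Lemma 9 and (2) give
$$(-1)^nV(x)=g(y)-g(\tilde y),\qquad\varphi(x)Y(x)=W(\tilde y)-W(y).$$
Both $g$ and $W$ are strictly increasing on $[0,\infty)$. Hence
$$(-1)^n\varphi(x)V(x)Y(x)\le0,\qquad\text{and}\qquad V(x)=0\iff\varphi(x)Y(x)=0. \tag{9}$$

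On $\bar\gamma_n$, $n\ge1$, the function $(-1)^n\varphi$ has the sign of $\lambda-\mu_n$. On $\bar\gamma_0$ we have $\varphi>0$. If $x=\mu_n$, then $V(x)=0$ by (9). So in all cases
$$(VY)(x_n^+)\le0\quad(n\ge0),\qquad (VY)(x_n^-)\ge0\quad(n\ge1). \tag{10}$$
If $x_n^-=x_n^+$, then $\gamma_n=\tilde\gamma_n=\emptyset$. In that case $V$ vanishes at least to second order at $\mu_n$, and $Y(\mu_n)=0$.

Let $P=(x_0^+-\lambda)S_{x^-}S_{x^+}$. It is positive to the left of $x_0^+$, so at its simple zeros
$$\dot P(x_n^+)<0<\dot P(x_n^-).$$
Its double zeros are cancelled by $V$. By (10), $VY/P$ has at most simple poles, and all its residues are nonnegative.

By Lemma 5(a), $|P|$ is comparable to $\rho^2$ on $\mathcal C_N$, so $VY/P=o(1/|\lambda|)$ there. The sum of the residues inside $\mathcal C_N$ therefore tends to $0$, and every residue vanishes. Thus $VY/P$ is entire and tends to $0$ on $\mathcal C_N$. It follows that $VY\equiv0$.

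In fact both factors vanish identically.

- If $Y\equiv0$, then $V(x_n^+)=0$ for all $n$, by (9). Lemma 5(c) gives $V\equiv0$.
- If $V\equiv0$, then (9) shows that $Y$ vanishes at $x_0^+$ and at each $x_n^\pm\ne\mu_n$. It also vanishes at $\mu_n$ when $x_n^-=x_n^+$. So $Y/(\lambda-x_0^+)$ is entire and has a zero in each $\bar\gamma_n$, $n\ge1$. Lemma 5(c) gives $Y\equiv0$.

Now (2) gives $\tilde\Delta_-^2=\Delta_-^2$, so $\tilde\varphi'\equiv\varphi'$ or $\tilde\varphi'\equiv\vartheta$. Since $\tilde\varphi=\varphi$, we conclude that $\tilde q=q$ or $\tilde q=q^*$.

### Step 4. The two examples

On the honeycomb sheet, $\kappa=1$ at $\circ_v$ and $\kappa=-1$ at $\bullet_v$. A flow of size $1/3$ from $\circ$ to $\bullet$ along every edge gives (A3). The map $\circ_v\leftrightarrow\bullet_{-v}$ gives (A2).

The armchair graph of [BBKL] has vertices $1_{n,k},\dots,4_{n,k}$, with $(n,k)\in\mathbb Z\times\mathbb Z_N$, and edges
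$$4_{n,k}\to1_{n,k}\to2_{n,k}\to3_{n,k}\to4_{n,k+1},\qquad1_{n,k}\to4_{n+1,k},\qquad2_{n,k}\to3_{n+1,k}.$$
It is bipartite, with $\kappa=1$ on types $1,2$ and $\kappa=-1$ on types $3,4$. Each vertex has exactly two edges to vertices with the opposite sign of $\kappa$. A flow of size $1/2$ along these edges, from positive to negative $\kappa$, gives (A3). The map
$$4_{n,k}\leftrightarrow1_{-n,-k},\qquad 2_{n,k}\leftrightarrow3_{-n,-k-1}$$
gives (A2). ∎

**Remarks.** For the armchair operator, $\sigma_D$ is the set of eigenvalues of infinite multiplicity [BBKL]. So the data in Theorem 4 are again spectral data of the operator itself.

Condition (A1) cannot be dropped. If $\kappa\equiv0$, then by (8) the set $\sigma\cup\sigma_D$ depends only on $\Delta$ and $\sigma_D$. By (F3) and Lemma 5(c), these do not change when the signs of the $h_n$ are changed independently. I do not know whether (A2) and (A3) can be weakened.
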